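\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sG}{\mathsf{G}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\GV}{\sG\ltimes\sV}
\newcommand{\GU}{\sG\ltimes\sU}
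\newcommand{\tA}{\mathtt{A}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tAd}{\mathtt{Ad}}
\newcommand{\tad}{\mathtt{ad}}
\newcommand{\tJd}{\mathtt{Jd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\GL}{\mathsf{GL}}

\title[Isospectrality on primitive elements]{Isospectrality of affine actions of semisimple groups on primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

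\begin{document}

\begin{abstract}
We consider Zariski dense affine actions whose linear parts come from irreducible representations of real semisimple groups with nonzero Margulis invariant. The groups need not be split and the representations need not be self-contragredient. We show that two such actions are conjugate as soon as their marked Margulis invariants satisfy one nontrivial polynomial relation.

For a free group of rank $n\geq3$ whose primitive elements have loxodromic linear parts, the relation need only hold on primitive elements. In fact, a single coordinate of the Margulis invariant on a fixed set of $2(n-1)\dim(\GV)+1$ primitive elements determines the action. In rank two, primitive elements do not suffice, even for Margulis--Smilga spacetimes. The main step is a proof of Gelander's redundancy conjecture for representations whose primitive elements are loxodromic.
\end{abstract}

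\maketitle
\tableofcontents

\section*{Introduction}

Margulis invariants play the role of lengths of closed geodesics for affine manifolds with large linear holonomy. Ghosh \cite{Gh1} proved that their norms determine a Zariski dense affine action, provided that the linear group is split, acts irreducibly and preserves a quadratic form. His theorem uses the invariants of all nontrivial elements, and all of these are assumed to be loxodromic. In this article we remove the restrictions on the linear group, and we show that much less spectral data is needed.

We first fix the terminology. The results and their relation to earlier work follow.

\smallskip
\paragraph{\textbf{Objects of study}}
By an \emph{adjoint semisimple group} we mean the group $\sG$ of real points of a connected semisimple algebraic $\R$-group of adjoint type, such as $\mathsf{PGL}(m,\R)$ or $\mathsf{PGL}(m,\C)$. A \emph{$\sG$-module} is a finite dimensional real vector space $\sV$ with an algebraic representation $\tR:\sG\to\GL(\sV)$. The group $\GV$ acts on $\sV$ by $(g,X)Y=\tR_gY+X$. Let $\sV^0$ be the space of vectors fixed by the centralizer of a maximal split torus. If $\sG$ is split, this is the zero weight space. When $g$ is loxodromic, the element $(g,X)$ has a \emph{Margulis invariant} $\tM(g,X)\in\sV^0$ (see Section \ref{sub.marg}).

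We write a homomorphism $\rho:\Gamma\to\GV$ as $(\ell,u)$, where $\ell$ is its \emph{linear part} and $u$ is a cocycle, and we put $\tM_\rho(\gamma)=\tM(\rho(\gamma))$. We call $\rho$ \emph{Zariski dense} if its image is. For a nontrivial irreducible $\sV$, this means that $\ell$ is Zariski dense and that $\rho$ has no global fixed point (Lemma \ref{lem.closure}). Two homomorphisms $\rho_i:\Gamma\to\sG_i\ltimes\sV_i$ are \emph{affinely conjugate} if some affine isomorphism $\sV_1\to\sV_2$ intertwines the two actions. An element of a free group is \emph{primitive} if it belongs to a free basis.

\smallskip
\paragraph{\textbf{Statements of main results}}
We use two standing assumptions.

\begin{hypothesis}\label{hyp.1}
The group $\sG$ is a nontrivial adjoint semisimple group, $\sV$ is a faithful $\sG$-module, and $\sW^0\neq0$ for every irreducible submodule $\sW\subset\sV$.
\end{hypothesis}

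The last condition is unavoidable, because Margulis invariants do not see the component of a cocycle in a summand with $\sW^0=0$.

\begin{hypothesis}\label{hyp.2}
For $i=1,2$, the pair $(\sG_i,\sV_i)$ satisfies Hypothesis \ref{hyp.1} and $\rho_i=(\ell_i,u_i):\Gamma\to\sG_i\ltimes\sV_i$ is Zariski dense. Moreover, $S\subset\Gamma$ is as in one of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ is any group, and $S$ is the set of all $\gamma$ for which $\ell_1(\gamma)$ and $\ell_2(\gamma)$ are both loxodromic;
\item[(b)] $\Gamma$ is free of finite rank $n\geq3$, $S$ is its set of primitive elements, and $\ell_1(S)$ and $\ell_2(S)$ consist of loxodromic elements.
\end{enumerate}
\end{hypothesis}

\begin{maintheorem}[see Theorem \ref{thm.poly}]\label{main.poly}
Assume Hypothesis \ref{hyp.2}, with $\sV_1$ and $\sV_2$ irreducible. Suppose that a nonzero polynomial $P$ on $\sV_1^0\oplus\sV_2^0$ satisfies
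\[P(\tM_{\rho_1}(\gamma),\tM_{\rho_2}(\gamma))=0\quad\text{for all }\gamma\in S.\]
Then $\rho_1$ and $\rho_2$ are affinely conjugate. If $P(X,Y)=\tB_1(X,X)-\tB_2(Y,Y)$ for invariant non-degenerate symmetric bilinear forms $\tB_i$ on $\sV_i$, then they are conjugate by an isometry.
\end{maintheorem}

Theorem 3 of \cite{Gh1} is contained in case (a), with this last choice of $P$ and with $\sG_1=\sG_2$ split. Our next result reduces $S$ to a finite set which does not depend on the representations.

\begin{maintheorem}[see Section \ref{sub.finite}]\label{main.finite}
Let $(\sG,\sV)$ satisfy Hypothesis \ref{hyp.1}, with $\sV$ irreducible, and let $Q$ be a nonconstant polynomial on $\sV^0$. Suppose either that $\Gamma$ is generated by $n\geq2$ elements and $S=\Gamma\setminus\{e\}$, or that $\Gamma$ is free of rank $n\geq3$ and $S$ is its set of primitive elements. Let $\cR$ be the set of Zariski dense homomorphisms $\Gamma\to\GV$ whose linear parts are loxodromic on $S$, and put
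\[D=(n-1)(\dim\sG+\dim\sV).\]
Then there is a set $S_0\subset S$ of at most $2D+1$ elements with the following property. If $\rho,\varrho\in\cR$ and $Q\circ\tM_\rho=Q\circ\tM_\varrho$ on $S_0$, then $\rho$ and $\varrho$ are affinely conjugate, and $Q\circ\tM_\rho=Q\circ\tM_\varrho$ on all of $S$.
\end{maintheorem}

For a free group, $D$ is the dimension of the space of conjugacy classes, and at least $D-4$ elements are needed (Remark \ref{rem.lower}).

If $\sV$ is reducible, a single relation may involve only one summand. The full Margulis invariant still determines the action.

\begin{maintheorem}[see Section \ref{sub.general}]\label{main.red}
Assume Hypothesis \ref{hyp.2}. If $\tM_{\rho_2}=\Phi\circ\tM_{\rho_1}$ on $S$ for some linear isomorphism $\Phi:\sV_1^0\to\sV_2^0$, then $\rho_1$ and $\rho_2$ are affinely conjugate.
\end{maintheorem}

The bound $n\geq3$ for primitive elements is sharp.

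\begin{maintheorem}[see Section \ref{sub.two}]\label{main.two}
There is a two-parameter family of Margulis--Smilga spacetimes of dimension seven, with fundamental group free of rank two, whose holonomies have the same linear part and the same Margulis invariant on every primitive element, and no two of which are affinely conjugate.
\end{maintheorem}

The positive results on primitive elements rest on the following statement, which is also of interest for $\sU=0$.

\begin{maintheorem}[see Theorem \ref{thm.factor}]\label{main.factor}
Let $\Gamma$ be free of rank $n\geq3$, let $\sG$ be adjoint semisimple without compact factors, and let $\sU$ be a $\sG$-module with $\dim\Hom_\sG(\sU,\sW)\leq(n-2)\dim\sW$ for every irreducible $\sW$. Let $\rho:\Gamma\to\GU$ be Zariski dense, with linear part loxodromic on primitive elements. Then some free factor of rank $n-1$ has Zariski dense image.
\end{maintheorem}

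\smallskip
\paragraph{\textbf{Comparison with previous papers}}
Marked isospectral rigidity of Margulis spacetimes goes back to Drumm--Goldman \cite{DG}, Charette--Drumm \cite{CD} and Kim \cite{Kim}. Proportional spectra are treated by Gongopadhyay--Mondal \cite{GM}. We take from \cite{Kim,Gh1} the strategy of studying the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$. In \cite{Gh1} the quadratic form serves to make a rational function out of the Margulis invariant. We use only that the invariant is semialgebraic, and linear in the translation part.

Sambarino \cite{Sam} proved that the cone generated by the Margulis invariants has nonempty interior, for a class of representations which includes non-split groups and reducible modules. This excludes linear relations on the whole group, and so overlaps with case (a) of Theorem \ref{main.red}. In the setting of \cite{Gh1}, Ghosh \cite{Gh2} showed that it suffices to test a ball of $\Gamma$ whose radius depends only on $\GV$. Theorem \ref{main.finite} applies to all the groups above, needs a number of elements linear in $D$, and allows them to be primitive. Unlike \cite{Gh2}, it does not bound their word lengths. The count $2D+1$ comes from a dimension argument of the kind used by Sontag \cite{Son}.

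We know of no earlier result of this generality on Margulis invariants of primitive elements. The closest analogues are the primitive spectrum rigidity of Outer space \cite{CFKM} and the simple length rigidity of Hitchin representations \cite{BCL,Wan}.

Gelander \cite[Conjecture 4.2]{Gel} conjectured that a Zariski dense homomorphism from a free group of rank $n\geq3$ to a simple complex algebraic group is Zariski dense on a proper free factor. Cantat--Dupont--Martin-Baillon \cite{CDM} and Cohen--Vigdorovich \cite{CV} proved this for $n$ large in terms of the group, and \cite{CV} also settles $\mathsf{SL}_2$; see \cite{AG} for related work. Theorem \ref{main.factor} gives the conjecture in every rank $n\geq3$ for homomorphisms into a noncompact real form with loxodromic primitive elements. We do not prove it in general. Our treatment of parabolic subgroups follows a sketch in \cite[Section 4]{Gel}. Twisting by the Zariski closure of a cyclic group appears there and in \cite{Wan}. The new step is to differentiate such twists at a free factor with the fewest invariant vectors. This produces a module for the factor all of whose cocycles are coboundaries, and for a free group of rank at least two such a module is zero.

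\section*{Outline of the article}
Section \ref{sec.prelim} collects facts on loxodromic elements, Margulis invariants and Zariski closures. Section \ref{sec.alg} shows that a polynomial condition on Margulis invariants confines an element to a proper subvariety. Theorem \ref{main.factor} is proved in Section \ref{sec.factor}, and the rigidity theorems in Section \ref{sec.rigid}. Section \ref{sec.appli} contains the applications and the examples of rank two.

\section{Preliminaries}\label{sec.prelim}
Algebraic groups and their parabolic subgroups are defined over $\R$, and connectedness refers to the Zariski topology. We refer to \cite{Bor,BQ} for the structure theory. Throughout, $\sG$ is adjoint semisimple with Lie algebra $\fg$.

\subsection{Loxodromic elements}
An element $H\in\fg$ is \emph{hyperbolic} if $\tad_H$ is diagonalizable over $\R$. Let $\fa$ be the Lie algebra of a maximal split torus, $\fa^{++}$ an open Weyl chamber, and $\fn^+$ the sum of the positive restricted root spaces. The centralizer $\sL$ of $\fa$ in $\sG$ is connected and reductive, and is the product of a compact group and $\exp\fa$. Its Lie algebra is $\fg^0=\fm\oplus\fa$, where $\fm$ is the Lie algebra of that compact group.

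Write the hyperbolic part of the Jordan decomposition of $g\in\sG$ as $\exp H_g$, with $H_g$ hyperbolic. Then $H_g=\tAd_h\tJd(g)$ for some $h\in\sG$ and a unique $\tJd(g)$ in the closure of $\fa^{++}$. The element $g$ is \emph{loxodromic} if $\tJd(g)\in\fa^{++}$. In that case $h$ is unique up to right multiplication by $\sL$, and $h^{-1}gh\in\sL$.

\begin{lemma}\label{lem.lox}
Let $g\in\sG$ be loxodromic and let $m\neq0$ be an integer.
\begin{enumerate}
\item If an algebraic subgroup contains $g^m$, its Lie algebra contains $H_g$.
\item The centralizer of $H_g$ in $\fg$ contains no noncompact simple subalgebra, and its hyperbolic elements are fixed by $\tAd_g$.
\item Only finitely many parabolic subgroups contain $g^m$, and all of them contain $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
An algebraic subgroup contains the Jordan components of its elements, and the Zariski closure of $\exp(m\Z H_g)$ contains $\exp(\R H_g)$. This gives (1).

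For the rest, conjugate so that $H_g\in\fa^{++}$ and $g\in\sL$. The centralizer of $H_g$ is $\fm\oplus\fa$. Its simple subalgebras lie in $\fm$ and its hyperbolic elements lie in $\fa$, which gives (2).

If a parabolic subgroup $\sP$ contains $g^m$, then by (1) $H_g$ is tangent to a maximal split torus of $\sP$. This torus is also maximal split in $\sG$, so its Lie algebra is $\fa$. Hence $\sP$ is conjugate to a standard parabolic subgroup by an element of the restricted Weyl group. There are finitely many such subgroups, and they all contain $\sL$.
\end{proof}

Let $\sK\subset\sG$ be an algebraic subgroup contained in no proper parabolic subgroup. We will use two standard facts. First, $\sK$ is reductive, by the Borel--Tits theorem \cite{BT}, so its modules are semisimple. Second, $\sK$ fixes no nonzero hyperbolic element of $\fg$, since the centralizer of such an element is a Levi subgroup of a proper parabolic subgroup.

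\subsection{Margulis invariant}\label{sub.marg}
For a $\sG$-module $\sV$, the space $\sV^0$ of $\sL$-fixed vectors is the space annihilated by $\fg^0$, and $\sV=\sV^0\oplus\fg^0\sV$. The projection $\pi_0:\sV\to\sV^0$ is $\sL$-invariant and commutes with maps of $\sG$-modules. For $g$ loxodromic and $h$ as above, put
\[\mu(g)=\pi_0\circ\tR_h^{-1},\qquad \tM(g,X)=\mu(g)X.\]
This is Smilga's version \cite{Smi} of the invariant of Margulis \cite{Mar}. For split groups it is the one used in \cite{Gh1}. The linear map $\mu(g):\sV\to\sV^0$ is surjective and independent of $h$. It satisfies $\mu(g)\tR_g=\mu(g)$ and $\mu(kgk^{-1})=\mu(g)\tR_k^{-1}$, so $\tM$ is invariant under conjugation in $\GV$.

\begin{lemma}\label{lem.module}
If $(\sG,\sV)$ satisfies Hypothesis \ref{hyp.1}, then $\sG$ has no compact factor. If moreover $\sV$ is irreducible, then $2\dim\End_\sG(\sV)\leq\dim\sV$, and an invariant symmetric bilinear form which vanishes on $\sV^0$ is zero.
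\end{lemma}
\begin{proof}
A compact ideal of $\fg$ lies in $\fg^0$. In an irreducible submodule $\sW$, the vectors it annihilates form a submodule containing $\sW^0\neq0$. So it annihilates $\sV$, and is zero by faithfulness.

Let $\sV$ be irreducible. Then $\sV^0$ is a nonzero subspace of $\sV$ over the division algebra $\End_\sG(\sV)$. It is proper because $\fa$ acts nontrivially, and the inequality follows. An invariant form pairs $\sV^0$ trivially with $\fg^0\sV$. If it also vanishes on $\sV^0$, its radical is a submodule containing $\sV^0$, and so equals $\sV$.
\end{proof}

\subsection{Zariski closures}
The first lemma is proved in \cite{Gh1} for irreducible modules.

\begin{lemma}\label{lem.closure}
Let $\rho=(\ell,u):\Gamma\to\GV$ have Zariski dense linear part. After conjugation by a translation, the Zariski closure of $\rho(\Gamma)$ is $\GU$ for a submodule $\sU$. The homomorphism $\rho$ is Zariski dense if and only if, for every irreducible $\sW$ and every nonzero $f\in\Hom_\sG(\sV,\sW)$, the cocycle $f\circ u$ is not a coboundary.
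\end{lemma}
\begin{proof}
The closure meets $\sV$ in a submodule $\sU$, which is its unipotent radical. A Levi subgroup projects isomorphically onto $\sG$, so it is the graph of an algebraic cocycle $\sG\to\sV$. This cocycle is a coboundary because $\sG$ is reductive, which proves the first assertion. If $\sU\neq\sV$, then some nonzero $f$ vanishes on $\sU$, and $f\circ u$ is a coboundary. Conversely, if $f\neq0$ and $f\circ u$ is a coboundary, then $\rho(\Gamma)$ preserves a fibre of $f$ and is not Zariski dense.
\end{proof}

\begin{lemma}\label{lem.joint}
Let $\ell_i:\Gamma\to\sG_i$, $1\leq i\leq k$, be Zariski dense homomorphisms to adjoint semisimple groups without compact factors. Then the Zariski closure $\sG$ of $(\ell_1,\dots,\ell_k)(\Gamma)$ is adjoint semisimple without compact factors. Each projection $p_i:\sG\to\sG_i$ identifies $\sG_i$ with a direct factor of $\sG$, and $g\in\sG$ is loxodromic if and only if every $p_i(g)$ is.
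\end{lemma}
\begin{proof}
The group $\sG_\C$ is a subdirect product of the simple factors of the groups $(\sG_i)_\C$, and these are nonabelian simple as abstract groups. By Goursat's lemma it projects isomorphically onto the product of some of them. So $\sG$ is adjoint semisimple, and is the direct product of its $\R$-simple factors. The kernel of $p_i$ is a product of some of these factors, and every factor survives under some $p_i$. Compactness and loxodromy are checked factor by factor.
\end{proof}

\begin{proposition}\label{prop.normal}
For $i=1,2$, let $(\sG_i,\sV_i)$ satisfy Hypothesis \ref{hyp.1} and let $\rho_i:\Gamma\to\sG_i\ltimes\sV_i$ be Zariski dense. After conjugating each $\rho_i$ in $\sG_i\ltimes\sV_i$, the following hold for $\rho=(\rho_1,\rho_2)$.
\begin{enumerate}
\item The Zariski closure of $\rho(\Gamma)$ is $\GU$, where $\sG$ is as in Lemma \ref{lem.joint} and $\sU\subset\sV_1\oplus\sV_2$ is a submodule projecting onto both summands.
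\item Each $p_i$ maps the chosen Weyl chamber of $\sG$ onto that of $\sG_i$. We have $\sU^0=\sU\cap(\sV_1^0\oplus\sV_2^0)$ and $\tM_\rho=(\tM_{\rho_1},\tM_{\rho_2})$.
\item If $\sU\cap\sV_1=\sU\cap\sV_2=0$, then $\sU$ is the graph of a linear isomorphism $\tA$ which conjugates $\rho_1$ to $\rho_2$. Moreover $\tA\sV_1^0=\sV_2^0$ and $\tM_{\rho_2}=\tA\circ\tM_{\rho_1}$.
\end{enumerate}
If both $\sV_i$ are irreducible, then either {\rm(3)} applies or $\sU=\sV_1\oplus\sV_2$, according to whether or not $\rho_1$ and $\rho_2$ are affinely conjugate.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.joint}, $p_i$ maps a Weyl chamber of $\sG$ onto a Weyl chamber of $\sG_i$. After conjugating $\rho_i$ by an element of $\sG_i$, this is the chosen one. Then $\fg^0$ maps onto $\fg_i^0$. So $\sV_i^0$, $\pi_0$ and $\mu$ are the same whether $\sV_i$ is regarded as a module for $\sG$ or for $\sG_i$. Now apply Lemma \ref{lem.closure}. The projections of $\sU$ are onto because each $\rho_i$ is Zariski dense. This gives (1) and (2).

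In (3), the map $\tA$ is equivariant, $u_2=\tA\circ u_1$, and $\tM_\rho$ takes values in the graph of $\tA$.

Finally, let both $\sV_i$ be irreducible. If $\sU$ meets one of them nontrivially, then it contains it, and so $\sU=\sV_1\oplus\sV_2$. On the other hand, an affine conjugacy with linear part $\tA'$ forces every translation $(X_1,X_2)$ in the closure to satisfy $X_2=\tA'X_1$, and so excludes $\sU=\sV_1\oplus\sV_2$.
\end{proof}

\begin{lemma}\label{lem.loxdense}
Suppose that $\sG$ has no compact factor and that $\rho=(\ell,u):\Gamma\to\GU$ is Zariski dense. Then the elements of $\rho(\Gamma)$ with loxodromic linear part are Zariski dense in $\GU$.
\end{lemma}
\begin{proof}
Put $\Lambda(g)=\wedge^{\dim\fn^+}\tAd_g$. Then $g$ is loxodromic exactly when $\Lambda(g)$ is proximal, that is, has a simple eigenvalue exceeding all the others in modulus. A Zariski dense subgroup of $\sG$ contains a loxodromic element \cite{BL,Pra}, so let $\ell(\gamma)$ be one. Normalized powers of $\Lambda(\ell(\gamma))$ converge to a projection $\Pi$ of rank one.

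If $\mathsf{tr}(\Pi\Lambda(\ell(\eta)))\neq0$, then $\Pi\Lambda(\ell(\eta))$ is proximal, so $\ell(\gamma^m\eta)$ is loxodromic for all $m\geq m_0$. The Zariski closure of the semigroup $\{\rho(\gamma)^m\mid m\geq m_0\}$ is a group, and so contains the identity. Hence $\rho(\eta)$ lies in the closure of the set in the statement. These $\rho(\eta)$ are Zariski dense, because the trace condition is Zariski open and holds at the identity.
\end{proof}

\section{Algebraicity}\label{sec.alg}
The map $\mu$ is not rational in general. However, over a Zariski open set it has finitely many algebraic branches, all of them surjective, and this is enough for us.

\begin{proposition}\label{prop.alg}
Let $\sG$ be nontrivial and let $\sV$ be a $\sG$-module. There is a nonempty Zariski open set $\Omega\subset\sG\setminus\{e\}$ with the following property. For each $k\geq1$ and each finite dimensional space $\cP$ of polynomials on $(\sV^0)^k$, there is a Zariski closed set $\sC\subset(\GV)^k\times\cP$ such that:
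\begin{enumerate}
\item $\sC$ contains $((g_i,X_i)_i,P)$ if all $g_i$ are loxodromic and \[P(\tM(g_1,X_1),\dots,\tM(g_k,X_k))=0;\]
\item $\sC$ contains $((g_i,X_i)_i,P)$ if some $g_i\notin\Omega$;
\item if $g_1,\dots,g_k\in\Omega$ and $P\neq0$, then $((g_i,X_i)_i,P)\notin\sC$ for some $X_1,\dots,X_k\in\sV$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sL^{++}$ be the set of $l\in\sL$ for which all eigenvalues of $\tAd_l$ on $\fn^+$ have modulus greater than one. The graph of $\mu$ is the image of $\sG\times\sL^{++}$ under $(h,l)\mapsto(hlh^{-1},\pi_0\tR_h^{-1})$, so it is semialgebraic. Being a graph, it has dimension at most $\dim\sG$. A semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}. Hence the closure $\sY$ of the graph in $\sG_\C\times\Hom(\sV,\sV^0)_\C$ has dimension at most $\dim\sG$.

The pairs $(g,\nu)\in\sY$ with $\nu$ not surjective form a closed set which misses the graph. This set contains no irreducible component of $\sY$, so its dimension is less than $\dim\sG$. Moreover, each component of $\sY$ is either generically finite over $\sG_\C$ or does not dominate it. So there is a nonempty Zariski open set $\Omega_\C\subset\sG_\C\setminus\{e\}$ over which $\sY\to\sG_\C$ is a finite morphism whose fibres $\sY_g$ consist of surjective maps. Put $\Omega=\Omega_\C\cap\sG$.

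Let $\sC$ be the set of real points for which either some $g_i\notin\Omega$, or $P(\nu_1X_1,\dots,\nu_kX_k)=0$ for some $\nu_i\in\sY_{g_i}$. It is Zariski closed because finite morphisms are universally closed. Properties (1) and (2) are clear. In (3), the finitely many polynomials $P(\nu_1X_1,\dots,\nu_kX_k)$ are nonzero, so their product does not vanish identically on $\sV^k$.
\end{proof}

\begin{corollary}\label{cor.dense}
If a Zariski dense subset of $\GV$ consists of elements with loxodromic linear part, then its Margulis invariants are Zariski dense in $\sV^0$.
\end{corollary}
\begin{proof}
If a polynomial $P\neq0$ vanished on them, the subset would lie in the slice of $\sC$ at $P$, with $k=1$. This slice is a proper closed subset of $\GV$.
\end{proof}

\section{Free factors}\label{sec.factor}
In this section $\Gamma$ is free of rank $n\geq3$, and $r=n-1$. The group $\sG$ has no compact factor, and $\ell:\Gamma\to\sG$ is Zariski dense and loxodromic on primitive elements.

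A \emph{factor} is a free factor $F\subset\Gamma$ of rank $r$. A \emph{complement} of $F$ is an element $z$ with $\Gamma=F*\langle z\rangle$. Complements are primitive. If $z$ is a complement, then so is $wzw'$ for all $w,w'\in F$.

We need Theorem \ref{main.factor} for several cocycles at once.

\begin{theorem}\label{thm.factor}
Let $\rho_j=(\ell,u_j):\Gamma\to\sG\ltimes\sU_j$, $1\leq j\leq k$, be Zariski dense. Suppose that
\begin{equation}\label{eq.mult}
\dim\Hom_\sG(\sU_j,\sW)\leq(n-2)\dim\sW
\end{equation}
for all $j$ and all irreducible $\sW$. Then there is a factor $F$ such that $\rho_j(F)$ is Zariski dense in $\sG\ltimes\sU_j$ for every $j$.
\end{theorem}

For nontrivial $\sW$, the bound \eqref{eq.mult} is also necessary. Indeed, by Lemma \ref{lem.closure} the conclusion embeds $\Hom_\sG(\sU_j,\sW)$ in $H^1(F,\sW)$, which has dimension $(n-2)\dim\sW$.

\subsection{Choice of a factor}
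For each $j$ and each isomorphism class $\sW$ of irreducible quotients of $\sU_j$, let $\Gamma$ act linearly on
\[\sE_{j,\sW}=\sW\oplus\Hom_\sG(\sU_j,\sW)\quad\text{by}\quad\gamma(X,f)=\bigl(\ell(\gamma)X+f(u_j(\gamma)),\,f\bigr).\]
A subgroup fixes $(X,f)$ for some $X$ exactly when $f\circ u_j$ restricts to a coboundary on it. Let $\Gamma$ act on $\End(\fg)$ by conjugation through $\tAd\circ\ell$, and put
\[\sE=\End(\fg)\oplus\bigoplus_{j,\sW}\sE_{j,\sW}.\]
Together with $\ell$, this action defines a homomorphism $\tau:\Gamma\to\sG\times\GL(\sE)$.

A finitely generated linear group over $\C$ has a finite index subgroup in which the eigenvalues of each element generate a torsion-free group \cite[Theorem 6.11]{Rag}. The cyclic group generated by such an element has connected Zariski closure. So we can fix $N\geq2$ such that, for every $\gamma\in\Gamma$, the Zariski closure $\sT_\gamma$ of $\langle\tau(\gamma)^N\rangle$ is connected. We write $\ft_\gamma$ for its Lie algebra, and $\bar s$ for the $\sG$-component of $s\in\sT_\gamma$.

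Suppose we are given a factor $F$, a basis $x_1,\dots,x_r$ of $F$, a complement $z$ and an index $i$. For $m\in\Z$, replacing $x_i$ by $z^{Nm}x_i$ gives a basis of another factor, which we call $F_m$.

\begin{lemma}\label{lem.move}
There is a Zariski open neighbourhood $O$ of the identity in $\sT_z$ such that, if $\tau(z)^{Nm}\in O$, then every parabolic subgroup containing $\ell(F_m)$ contains $\ell(F)$.
\end{lemma}
\begin{proof}
Consider the parabolic subgroups $\sP$ which contain $\ell(x_p)$ for all $p\neq i$ but do not contain $\ell(x_i)$. As $r\geq2$, there are finitely many by Lemma \ref{lem.lox}(3). For each of them, remove from $\sT_z$ the closed set $\{s\mid\bar s\,\ell(x_i)\in\sP\}$, which misses the identity.
\end{proof}

Call a factor $F$ \emph{irreducible} if $\ell(F)$ lies in no proper parabolic subgroup.

\begin{lemma}
Irreducible factors exist.
\end{lemma}
\begin{proof}
Choose $F$ so that the finite number of parabolic subgroups containing $\ell(F)$ is least. Suppose that one of them, $\sP$, is proper, and let $z$ be a complement. Then $\ell(z)\notin\sP$ by Zariski density, so $\ell(z)^N\notin\sP$ by Lemma \ref{lem.lox}(3). Thus $O$ and $\{s\mid\bar s\notin\sP\}$ are nonempty open subsets of the connected group $\sT_z$. Their intersection contains some $\tau(z)^{Nm}$. Then $\ell(F_m)\not\subset\sP$, so by Lemma \ref{lem.move} fewer parabolic subgroups contain $\ell(F_m)$ than $\ell(F)$. This is a contradiction.
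\end{proof}

From now on, $F$ is an irreducible factor whose fixed space $\sE^F$ has the least dimension among irreducible factors. We fix a basis $x_1,\dots,x_r$ of $F$ and define
\[\delta:\sE\to\sE^r,\qquad\delta(\xi)=(x_1\xi-\xi,\dots,x_r\xi-\xi).\]

\begin{proposition}\label{prop.key}
Let $\sE_*$ be one of the summands $\End(\fg)$ or $\sE_{j,\sW}$, and put
\[\sE_*'=\mathsf{span}\{v\xi\mid\xi\in\sE_*^F,\ v\in\ft_z,\ z\text{ a complement of }F\}.\]
Then $\sE_*'$ is an $F$-invariant subspace of $\sE_*$, and $(\sE_*')^r\subset\delta(\sE_*)$.
\end{proposition}
\begin{proof}
Each $\sT_z$ preserves the summands of $\sE$. For $w\in F$ we have $w(v\xi)=(\tAd_{\tau(w)}v)\xi$ and $\tAd_{\tau(w)}\ft_z=\ft_{wzw^{-1}}$. This proves the first assertion.

Fix a complement $z$ and an index $i$. For $s\in\sT_z$, define $\delta_s:\sE\to\sE^r$ by replacing the $i$-th entry of $\delta(\xi)$ with $sx_i\xi-\xi$. If $s=\tau(z)^{Nm}$ lies in $O$, then $F_m$ is irreducible and $\ker\delta_s=\sE^{F_m}$. By the choice of $F$,
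\[\mathsf{rank}\,\delta_s\leq\mathsf{rank}\,\delta.\]
These elements $s$ are Zariski dense in $\sT_z$, so the inequality holds on all of $\sT_z$. As the rank is lower semicontinuous, it is constant near the identity. There the kernels of $\delta_s$ form a smooth vector bundle.

Given $\xi\in\sE_*^F$ and $v\in\ft_z$, we can therefore find a smooth curve $\xi_t$ in $\sE$ with $\xi_0=\xi$ and $\delta_{\exp(tv)}(\xi_t)=0$. Differentiating at $t=0$ and using $x_i\xi=\xi$ gives
\[\delta(\dot\xi_0)+(0,\dots,0,v\xi,0,\dots,0)=0,\]
with $v\xi$ in position $i$. This identity remains true if $\dot\xi_0$ is replaced by its component in $\sE_*$. As $i$, $z$, $v$ and $\xi$ vary, the vectors $(0,\dots,v\xi,\dots,0)$ span $(\sE_*')^r$.
\end{proof}

Since $\sT_z$ is connected, we note for later use that
\begin{equation}\label{eq.power}
\text{if }\sE_*'=0,\text{ then }z^N\text{ fixes }\sE_*^F\text{ pointwise for every complement }z.
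\end{equation}

\subsection{Linear part}

\begin{proposition}\label{prop.linear}
The group $\ell(F)$ is Zariski dense in $\sG$.
\end{proposition}
\begin{proof}
Let $\sK$ be the Zariski closure of $\ell(F)$. It is reductive because $F$ is irreducible. Let $\fs$ be the sum of the noncompact simple ideals of its Lie algebra $\fk$. Let $\sJ$ be the normalizer of $\fs$ in $\sG$, with Lie algebra $\fj$. Then $\sK\subset\sJ$. Fix a complement $z$ and put $g=\ell(z)$. We proceed in three steps.

$\diamond$ \emph{We have $(kg)^N\in\sJ$ for all $k\in\sK$.} Take $\sE_*=\End(\fg)$. As $\sK$ is reductive, there is an $F$-equivariant projection $\sE_*\to\sE_*'$. Applying it to the inclusion in Proposition \ref{prop.key} gives $(\sE_*')^r\subset\delta(\sE_*')$. Hence $r\dim\sE_*'\leq\dim\sE_*'$, and so $\sE_*'=0$.

A $\sK$-equivariant projection of $\fg$ onto $\fs$ is an element of $\sE_*^F$. By \eqref{eq.power}, it commutes with $\tAd_{\ell(wz)}^N$ for every $w\in F$. Thus $(kg)^N\in\sJ$ for all $k\in\ell(F)$, and therefore for all $k\in\sK$.

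$\diamond$ \emph{We have $g\in\sJ$.} As $g^N\in\sJ$, Lemma \ref{lem.lox}(1) gives $H_g\in\fj$. So $\tad_{H_g}$ restricts to a derivation of $\fs$ which is diagonalizable over $\R$. Since $\fs$ is semisimple, this derivation is $\tad_H|_\fs$ for some $H\in\fs$, and $H$ is diagonalizable over $\R$ in every finite dimensional representation of $\fs$. In particular $H$ is hyperbolic in $\fg$. Also $[H_g,H]=[H,H]=0$. By Lemma \ref{lem.lox}(2), $\tAd_gH=H$.

Let $v\in\fs$ satisfy $[H,v]=\lambda v$ with $\lambda\neq0$. For $c\in\R$ put $y=\exp(cH)g$. By the first step, the curve $t\mapsto(\exp(tv)y)^Ny^{-N}$ lies in $\sJ$. Its derivative at $t=0$ is
\[\sum_{p=0}^{N-1}\tAd_y^p\,v=\sum_{p=0}^{N-1}e^{pc\lambda}\,\tAd_g^p\,v,\]
so this vector lies in $\fj$ for every $c$. The functions $c\mapsto e^{pc\lambda}$ are linearly independent, and hence $\tAd_gv\in\fj$. It follows that
\[\lambda\,\tAd_gv=[H,\tAd_gv]\in[\fs,\fj]\subset\fs.\]
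The vectors $v$ of this kind generate a subalgebra of $\fs$ which is normalized by every eigenspace of $\tad_H|_\fs$, and is thus an ideal. The complementary ideal commutes with $H$, hence with $H_g$, and is zero by Lemma \ref{lem.lox}(2). So these vectors generate $\fs$, and $\tAd_g\fs=\fs$.

$\diamond$ \emph{We have $\fs=\fg$.} The group $\sJ$ contains $\ell(F)$ and $\ell(z)$, so $\sJ=\sG$. Thus $\fs$ is an ideal of $\fg$. Let $\fg'$ be the complementary ideal. Then $\fk=\fs\oplus(\fk\cap\fg')$, and $\fk\cap\fg'$ is the sum of the center and the compact simple ideals of $\fk$.

By Lemma \ref{lem.lox}(1), each $H_{\ell(x_i)}$ lies in $\fk$. Let $Z$ be the $\fg'$-component of $H_{\ell(x_1)}$. It is hyperbolic and lies in $\fk\cap\fg'$. So $\tad_Z|_\fk$ is diagonalizable over $\R$ with purely imaginary eigenvalues, which means that $Z$ is central in $\fk$. By Lemma \ref{lem.lox}(2), every $\ell(x_i)$ fixes $Z$. As $F$ is irreducible, $Z=0$. Therefore $\fg'$ commutes with $H_{\ell(x_1)}$. Since $\sG$ has no compact factor, Lemma \ref{lem.lox}(2) gives $\fg'=0$. Hence $\fk=\fg$ and $\sK=\sG$.
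\end{proof}

\subsection{Translation part}

\begin{proof}[Proof of Theorem \ref{thm.factor}]
Suppose that $\rho_j(F)$ is not Zariski dense. By Proposition \ref{prop.linear} and Lemma \ref{lem.closure}, some summand $\sE_*=\sE_{j,\sW}$ contains an $F$-fixed vector $\xi=(X,f)$ with $f\neq0$.

The group $\Gamma$ acts trivially on $\sE_*/\sW$, so $\sE_*'\subset\sW$. As $\sE_*'$ is $F$-invariant and $\ell(F)$ is Zariski dense, $\sE_*'$ is $0$ or $\sW$. Proposition \ref{prop.key}, the equality $\delta(\xi)=0$ and \eqref{eq.mult} give
\[r\dim\sE_*'\leq\dim\delta(\sE_*)<\dim\sE_*\leq r\dim\sW.\]
Hence $\sE_*'=0$.

Let $z$ be a complement and put $Y=z\xi-\xi\in\sW$. For $w\in F$ we have $zw\xi-\xi=Y$. By \eqref{eq.power},
\[0=(zw)^N\xi-\xi=\sum_{p=0}^{N-1}\ell(zw)^p\,Y.\]
The set $\ell(zF)$ is Zariski dense, so $\sum_{p=0}^{N-1}g^pY=0$ for all $g\in\sG$. Taking $g=e$ gives $Y=0$. Thus $\Gamma$ fixes $\xi$, and $f\circ u_j$ is a coboundary on $\Gamma$. By Lemma \ref{lem.closure}, this contradicts the Zariski density of $\rho_j$.
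\end{proof}

\section{Isospectral rigidity}\label{sec.rigid}

\subsection{Density of the spectrum}
Call a $\sG$-module $\sU$ \emph{small} if $\dim\Hom_\sG(\sU,\sW)\leq\dim\sW$ for every irreducible $\sW$. A small module satisfies \eqref{eq.mult} for every $n\geq3$.

\begin{proposition}\label{prop.spectrum}
Assume Hypothesis \ref{hyp.2}, and let $\rho:\Gamma\to\GU$ be as in Proposition \ref{prop.normal}. Then $\tM_\rho(S)$ spans $\sU^0$. If $\sV_1$ and $\sV_2$ are irreducible, then $\tM_\rho(S)$ is Zariski dense in $\sU^0$.
\end{proposition}
\begin{proof}
In case (a), both assertions follow from Lemmas \ref{lem.joint} and \ref{lem.loxdense} and Corollary \ref{cor.dense}.

Consider case (b). Let $\bar\sU$ be a small quotient of $\sU$, and let $\bar\rho:\Gamma\to\sG\ltimes\bar\sU$ be the induced homomorphism. By Theorem \ref{thm.factor}, $\bar\rho(F)$ is Zariski dense for some factor $F$. If $z$ is a complement, then $zF\subset S$, so $\bar\rho(S)$ is Zariski dense. By Corollary \ref{cor.dense}, $\tM_{\bar\rho}(S)$ is Zariski dense in $\bar\sU^0$. If both $\sV_i$ are irreducible, then $\sU$ itself is small by Lemma \ref{lem.module}, and we are done.

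In general, let $\varphi$ be a linear form on $\sU^0$ which vanishes on $\tM_\rho(S)$. Let $\bar\sU$ be the quotient of $\sU$ by the largest submodule contained in $\ker(\varphi\circ\pi_0)$. Then $\varphi\circ\pi_0$ descends to a form $\psi$ on $\bar\sU$ whose kernel contains no nonzero submodule. So $f\mapsto\psi\circ f$ embeds $\Hom_\sG(\sW,\bar\sU)$ in $\sW^*$. By semisimplicity $\Hom_\sG(\sW,\bar\sU)$ and $\Hom_\sG(\bar\sU,\sW)$ have the same dimension, and hence $\bar\sU$ is small. As $\psi$ vanishes on $\tM_{\bar\rho}(S)$, it vanishes on $\bar\sU^0$. Therefore $\varphi=0$.
\end{proof}

\subsection{General case}\label{sub.general}

\begin{theorem}\label{thm.poly}
Assume Hypothesis \ref{hyp.2}, with $\sV_1$ and $\sV_2$ irreducible. The following are equivalent:
\begin{enumerate}
\item some nonzero polynomial $P$ vanishes at $(\tM_{\rho_1}(\gamma),\tM_{\rho_2}(\gamma))$ for all $\gamma\in S$;
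\item $\rho_1$ and $\rho_2$ are affinely conjugate.
\end{enumerate}
In that case, with $\tA$ as in Proposition \ref{prop.normal}, a polynomial $P$ vanishes at all these points if and only if $P(X,\tA X)=0$ for all $X\in\sV_1^0$. If $\tB_1(X,X)-\tB_2(Y,Y)$ vanishes at all these points, where $\tB_i$ is an invariant non-degenerate symmetric bilinear form on $\sV_i$, then $\rho_1$ and $\rho_2$ are conjugate by an isometry.
\end{theorem}
\begin{proof}
Conjugate as in Proposition \ref{prop.normal}, which does not change the Margulis invariants. By Proposition \ref{prop.spectrum}, a polynomial vanishes on $\tM_\rho(S)$ exactly when it vanishes on $\sU^0$. If the $\rho_i$ are not affinely conjugate, then $\sU^0=\sV_1^0\oplus\sV_2^0$. If they are, then $\sU^0$ is the graph of $\tA|_{\sV_1^0}$, which is a proper subspace. This proves the equivalence and the description of the relations.

The polynomial $\tB_1(X,X)-\tB_2(Y,Y)$ is nonzero on $\sV_1^0\oplus\sV_2^0$ by Lemma \ref{lem.module}. If it vanishes on $\tM_\rho(S)$, then $\tA$ exists and the form $\tB_1-\tA^*\tB_2$ vanishes on $\sV_1^0$. This form is invariant under $\ell_1(\Gamma)$, hence under $\sG_1$, and so it is zero by Lemma \ref{lem.module}. Thus $\tA$ is an isometry. The preliminary conjugations in $\sG_i\ltimes\sV_i$ are isometries too.
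\end{proof}

\begin{proof}[Proof of Theorem \ref{main.red}]
Conjugate as in Proposition \ref{prop.normal}. By Proposition \ref{prop.spectrum}, $\sU^0$ lies in the graph of $\Phi$. As $\Phi$ is an isomorphism, the submodules $\sU\cap\sV_i$ satisfy $(\sU\cap\sV_i)^0=0$. By Hypothesis \ref{hyp.1} they are zero, and Proposition \ref{prop.normal}(3) applies.
\end{proof}

\subsection{Finite spectra}\label{sub.finite}
We use the notation of Theorem \ref{main.finite} and put $d=\dim(\GV)$. Let $\cP$ be the space of polynomials on $\sV^0$ of degree at most $\deg Q$. Proposition \ref{prop.alg} with $k=1$ gives a closed set $\sC'\subset(\GV)\times\cP$. The same proposition with $k=2$, sliced at the nonzero polynomial $Q(X)-Q(Y)$, gives a closed set $\sC\subset(\GV)^2$.

\begin{lemma}\label{lem.separate}
Consider finitely many pairs $(\rho,\varrho)\in\cR^2$ which are not affinely conjugate, and finitely many pairs $(\rho,P)\in\cR\times\cP$ with $P\neq0$, with at least one pair in all. Then there is a single $\gamma\in S$ such that $(\rho(\gamma),\varrho(\gamma))\notin\sC$ for each pair of the first kind, and $(\rho(\gamma),P)\notin\sC'$ for each pair of the second kind.
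\end{lemma}
\begin{proof}
Index the pairs by $a$. Let $\eta_a$ be the homomorphism $(\rho,\varrho)$ or $\rho$, according to the kind of the pair, and let $\sH_a$ be the Zariski closure of its image. By Proposition \ref{prop.normal}, $\sH_a=\sG_a\ltimes\sU_a$, where $\sG_a$ is adjoint semisimple and $\sU_a$ is $\sV\oplus\sV$ or $\sV$. In particular $\sH_a$ is connected and $\sU_a$ is small.

The condition on $\gamma$ is that $\eta_a(\gamma)$ avoid a closed subset $\sC_a\subset\sH_a$. For a pair of the first kind, $\sG_a$ is connected and projects onto both copies of $\sG$, so it meets $\Omega\times\Omega$. Hence, for both kinds, Proposition \ref{prop.alg} shows that $\sC_a$ is a proper subset containing the identity.

There are a subgroup $F\subset\Gamma$ and an element $z$ such that $zF\subset S\cup\{e\}$ and each $\eta_a(F)$ is Zariski dense in $\sH_a$. If $S=\Gamma\setminus\{e\}$, take $F=\Gamma$ and $z=e$. If $S$ is the set of primitive elements, let $\widetilde\sG$ be the joint Zariski closure of the linear parts of all the $\eta_a$. By Lemmas \ref{lem.joint} and \ref{lem.closure}, each $\eta_a$ lifts to a Zariski dense homomorphism to $\widetilde\sG\ltimes\sU_a$, and the common linear part is loxodromic on $S$. Take the factor $F$ given by Theorem \ref{thm.factor}, and a complement $z$.

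Put $\eta=(\eta_a)_a$, and let $\sK^\circ$ be the identity component of the Zariski closure of $\eta(F)$. As $\sH_a$ is connected, the irreducible variety $\eta(z)\sK^\circ$ projects dominantly to it. So the preimages of the $\sC_a$ are finitely many proper closed subsets of $\eta(z)\sK^\circ$. The set $\eta(zF)\cap\eta(z)\sK^\circ$ is Zariski dense in this variety, and so contains a point $\eta(\gamma)$, with $\gamma\in zF$, outside all of them. Finally $\gamma\neq e$, because each $\sC_a$ contains the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.finite}]
Using the generators, regard $\cR$ as a subset of $(\GV)^n$. By the dimension of a subset of a real variety we mean the dimension of its Zariski closure.

The normalizer of $\tR(\sG)$ in $\GL(\sV)$ maps to $\mathsf{Aut}(\fg)$ with kernel contained in $\End_\sG(\sV)$, so its dimension is at most $d$. Let $\cP_0\subset\cP$ be the set of nonzero polynomials of the form $Q-Q\circ\tA|_{\sV^0}$, where $\tA$ lies in this normalizer and preserves $\sV^0$. Then $\dim\cP_0\leq d$. Put
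\[\cB_0=\{(\rho,\varrho)\in\cR^2\mid\rho,\varrho\text{ are not affinely conjugate}\},\qquad\cB_0'=\cR\times\cP_0.\]
These sets have dimensions at most $2nd$ and $(n+1)d$.

Suppose that $\cB_k$ and $\cB_k'$ are defined and are not both empty. For each of them, choose one of its points on every irreducible component of its Zariski closure. Apply Lemma \ref{lem.separate} to these points to obtain $\gamma_{k+1}\in S$, and put
\begin{align*}
\cB_{k+1}&=\{(\rho,\varrho)\in\cB_k\mid Q(\tM_\rho(\gamma_{k+1}))=Q(\tM_\varrho(\gamma_{k+1}))\},\\
\cB_{k+1}'&=\{(\rho,P)\in\cB_k'\mid P(\tM_\rho(\gamma_{k+1}))=0\}.
\end{align*}
The set $\cB_{k+1}$ lies in the preimage of $\sC$ under evaluation at $\gamma_{k+1}$. This preimage is Zariski closed and contains no component of the closure of $\cB_k$. So $\cB_{k+1}$ is empty or has smaller dimension than $\cB_k$. The same holds for $\cB'_{k+1}$.

The center of $\GV$ is trivial, so $\GV$ acts freely on $\cR$ by conjugation. This action preserves Margulis invariants. Hence a nonempty $\cB_k$ contains an orbit of $(\GV)^2$, of dimension $2d$, and a nonempty $\cB_k'$ contains an orbit of dimension $d$. It follows that $\cB_k$ is empty for $k>2(n-1)d=2D$, and $\cB_k'$ is empty for $k>nd$. As $nd\leq2D$, the process stops after at most $2D+1$ steps. Let $S_0$ be the set of elements chosen.

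Let $\rho,\varrho\in\cR$ satisfy $Q\circ\tM_\rho=Q\circ\tM_\varrho$ on $S_0$. Since the last $\cB_k$ is empty, they are affinely conjugate. By Proposition \ref{prop.normal}, $\tM_\varrho=\tA\circ\tM_\rho$, where $\tA$ preserves $\sV^0$. The map $\tA$ normalizes $\tR(\sG)$, because it conjugates one Zariski dense subgroup of $\tR(\sG)$ to another. The polynomial $P=Q-Q\circ\tA|_{\sV^0}$ vanishes on $\tM_\rho(S_0)$. Since the last $\cB_k'$ is empty, $P=0$. Thus $Q\circ\tM_\rho=Q\circ\tM_\varrho$ on $S$.
\end{proof}

\begin{remark}\label{rem.lower}
Let $\Gamma$ be free of rank $n$. Then $\cR$ contains an open ball of $(\GV)^n$, for instance around a Zariski dense homomorphism whose linear part is a Schottky group as in \cite{Ben}. The values of $Q\circ\tM_\rho$ on $k$ elements define a semialgebraic map from this ball to $\R^k$, and some fibre has dimension at least $nd-k$. An affine conjugacy class has dimension at most $d+\dim\End_\sG(\sV)\leq d+4$. So every set $S_0$ as in Theorem \ref{main.finite} has at least $D-4$ elements.
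\end{remark}

\section{Applications}\label{sec.appli}

\subsection{Margulis--Smilga manifolds}
We extend the terminology of \cite{Gh1} to non-split groups. Let $(\sG,\sV)$ satisfy Hypothesis \ref{hyp.1}, with $\sV$ irreducible, and let $\Gamma$ be free of finite rank $n\geq2$. Suppose that $\rho=(\ell,u):\Gamma\to\GV$ defines a free and properly discontinuous action, and that $\ell$ is Zariski dense and loxodromic on $\Gamma\setminus\{e\}$. Then $\rho(\Gamma)\backslash\sV$ is a \emph{Margulis--Smilga manifold}, marked by $\Gamma$. If $\sV$ is given an invariant non-degenerate symmetric bilinear form $\tB$, it is a \emph{Margulis--Smilga spacetime}. Proper actions of free groups were constructed by Margulis \cite{Mar}, Abels--Margulis--Soifer \cite{AMS} and Smilga \cite{Smi}.

\begin{corollary}
Let $n\geq3$ and $D=(n-1)\dim(\GV)$.
\begin{enumerate}
\item For each nonzero linear form $\varphi$ on $\sV^0$, there are $2D+1$ primitive elements on which the values of $\varphi\circ\tM_\rho$ determine a marked Margulis--Smilga manifold up to affine isomorphism.
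\item There are $2D+1$ primitive elements on which the values of $\tB(\tM_\rho,\tM_\rho)$ determine a marked Margulis--Smilga spacetime up to isometry.
\end{enumerate}
\end{corollary}
\begin{proof}
The action has no global fixed point, so $\rho$ is Zariski dense by Lemma \ref{lem.closure}. Apply Theorem \ref{main.finite}, followed in (2) by Theorem \ref{thm.poly}.
\end{proof}

For $\sG=\mathsf{PGL}(m,\R)$ acting on $\fg=\mathfrak{sl}(m,\R)$, the space $\sV^0=\fa$ consists of the traceless diagonal matrices. The first coordinate of the Margulis invariant is the first variation of the logarithm of the spectral radius \cite{Sam}. The next statement sharpens \cite[Corollary 4]{Gh1}.

\begin{corollary}
Let $\sG=\mathsf{PGL}(m,\R)$ with $m\geq2$, and let $\Gamma$ be free of rank $n\geq3$. There are $4(n-1)(m^2-1)+1$ primitive elements with the following property. Consider two Zariski dense homomorphisms $\Gamma\to\sG\ltimes\fg$ whose linear parts are loxodromic on primitive elements. If the first coordinates of their Margulis invariants agree on these elements, then they are conjugate in $\sG\ltimes\fg$.
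\end{corollary}
\begin{proof}
Let $Q$ be the first coordinate. By Theorems \ref{main.finite} and \ref{thm.poly}, the map $\tA$ of Proposition \ref{prop.normal} exists and satisfies $Q\circ\tA=Q$ on $\fa$. Conjugation by $\tA$ induces an automorphism $\sigma$ of $\fg$, which preserves $\fa^{++}$ by Proposition \ref{prop.normal}(2). By Schur's lemma $\tA=c\sigma$ with $c\in\R$.

If $\sigma\notin\tAd(\sG)$, then $m\geq3$ and $\sigma(a_1,\dots,a_m)=(-a_m,\dots,-a_1)$. This would give $a_1=-ca_m$ on $\fa$, which is false. So $\sigma\in\tAd(\sG)$. It then acts trivially on $\fa$, and $c=1$.
\end{proof}

\subsection{Rank two}\label{sub.two}
The examples come from the automorphism which inverts both generators.

\begin{proof}[Proof of Theorem \ref{main.two}]
Let $\sG=\mathsf{PGL}(2,\R)$ and $\sV=\mathsf{Sym}^6(\R^2)\otimes\det^{-3}$. This module is absolutely irreducible and has an invariant form of signature $(4,3)$. In the monomial basis, $\sV^0=\R x^3y^3$. We need two observations.

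First, every involution of $\sG$ is conjugate over $\C$ to $\mathsf{diag}(1,-1)$, which multiplies $x^{6-p}y^p$ by $(-1)^{p+1}$. So its fixed space in $\sV$ has dimension three.

Second, an antidiagonal matrix permutes the weight spaces and acts by $-1$ on $\sV^0$. Therefore, for $g$ loxodromic,
\begin{equation}\label{eq.flip}
kgk^{-1}=g^{-1}\quad\text{implies}\quad\mu(g)\tR_k=-\mu(g).
\end{equation}

Smilga \cite{Smi} proved that if the longest element of the Weyl group acts nontrivially on $\sV^0$, then some free subgroup of $\GV$ with Zariski dense linear part acts properly on $\sV$. This applies here. By passing to high powers of two suitable elements, we get a proper action $(\ell,u)$ of the free group $\Gamma=\langle a,b\rangle$ for which $\ell$ is an isomorphism onto a convex cocompact Schottky subgroup of $\mathsf{PSL}(2,\R)$. For such $\ell$, the classes of proper actions form an open subset of $H^1(\Gamma,\sV)$, by Goldman--Labourie--Margulis \cite{GLM}.

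Let $t$ be the automorphism of $\Gamma$ which inverts $a$ and $b$. The group $\widehat\Gamma=\Gamma\rtimes\langle t\rangle$ is the free product of the three groups of order two generated by $t$, $at$ and $bt$. Some involution of $\sG$ inverts both $\ell(a)$ and $\ell(b)$: it is the half-turn about the intersection of their axes, or the reflection in their common perpendicular. So $\ell$ extends to $\widehat\Gamma$, and it sends the three generators to involutions.

Let $\varepsilon:\widehat\Gamma\to\{\pm1\}$ be the character with kernel $\Gamma$, and let $\widehat\Gamma$ act on $\sV$ by $\varepsilon\cdot(\tR\circ\ell)$. A cocycle is given by an arbitrary $(-1)$-eigenvector of each of the three generators. By the first observation, the cocycles form a space of dimension nine. The coboundaries form a space of dimension seven. Restriction to a subgroup of finite index is injective on cohomology with real coefficients, so $H^1(\widehat\Gamma,\sV)$ gives a plane $\mathcal H\subset H^1(\Gamma,\sV)$.

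Let $\gamma=\phi(a)$ be a primitive element, where $\phi\in\mathsf{Aut}(\Gamma)$. The automorphism $\phi t\phi^{-1}$ inverts $\gamma$ and acts by $-1$ on the abelianization. By Nielsen's theorem that $\mathsf{Out}(\Gamma)=\GL(2,\Z)$, it differs from $t$ by an inner automorphism. So $t'\gamma=\gamma^{-1}t'$ for some $t'\in\widehat\Gamma\setminus\Gamma$. For a cocycle $w$ of $\widehat\Gamma$, this gives
\[w(t')+t'w(\gamma)=-\gamma^{-1}w(\gamma)+\gamma^{-1}w(t').\]
The map $\mu(\ell(\gamma))$ is invariant under $\gamma$. It is also invariant under $t'$, by \eqref{eq.flip} and $\varepsilon(t')=-1$. Applying it to the last identity gives $\mu(\ell(\gamma))w(\gamma)=0$.

Thus, for $[w]$ near zero in $\mathcal H$, the homomorphisms $(\ell,u+w)$ define Margulis--Smilga spacetimes with the same Margulis invariants on all primitive elements. Suppose that $(\ell,u+w)$ and $(\ell,u+w')$ are affinely conjugate. The linear part of the conjugacy commutes with $\tR(\sG)$, so it is a scalar $c$, and $[u+w']=c[u+w]$. The common Margulis invariant of $a$ is nonzero, because $a$ has no fixed point and $\ker\mu(\ell(a))$ is the image of $\tR_{\ell(a)}-1$. Hence $c=1$ and $[w]=[w']$.
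\end{proof}

\end{document}
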